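# Embedded surfaces that condense onto soap films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize area in the isotopy class of a submanifold of codimension at least two. In codimension at least three, every map homotopic to an embedding is a varifold limit of isotopic embeddings, so the isotopy and homotopy problems have the same infimum. In codimension two, the isotopy problem contains Plateau's problem for sets. Every tame hypersurface film of least area, counted twice, is the limit of a minimizing sequence in a single isotopy class of smooth submanifolds, in one more dimension. Triple junctions and tetrahedral points thus appear in the flat four-torus, where the Meeks–Simon–Yau theorem fails even if branched immersions are accepted. A singular set of positive length already appears for two discs in the Euclidean four-ball.

**Contents.** Introduction · 1. Preliminaries · 2. Crossing and hooking · 3. Limits of minimizing sequences · References

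## Introduction

Let $L$ be a closed $d$-dimensional submanifold of a closed Riemannian $n$-manifold $X$. We look for the limits of sequences of isotopic copies of $L$ whose areas tend to
$$I(L)=\inf\{\mathcal H^d(L'):\ L'\text{ is isotopic to }L\}.$$

For classes stable under all Lipschitz deformations, Feuvrier [F] builds minimizing sequences that converge to Almgren minimal sets. Such deformations can pinch sheets together, and the limits have the junctions seen in soap films. Isotopies cannot pinch. For surfaces in a three-manifold their limits are smooth, by the theorems of Almgren and Simon [AS] and of Meeks, Simon and Yau [MSY]. We ask whether this persists in higher codimension, and obtain the following answer (Theorems 3 and 4).

> *If $n-d\ge3$, then $I(L)$ is the least area in the homotopy class of $L$. If $n-d=2$, the latter can vanish while $I(L)>0$. Any tame least-area film in a closed oriented manifold $Y$, counted twice, is the limit of a minimizing sequence of isotopic submanifolds of $Y\times S^1$.*

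With theorems of White and Almgren, the first assertion gives limits that are smooth outside a set of dimension $d-2$ (Corollary 1). The second gives singular sets of dimension $d-1$ for every $d\ge2$ (Corollary 2). Our examples in codimension two have several components. We prove no general regularity theorem in that codimension, and we do not address the question, left open in [F], of whether a Lipschitz deformation class contains its minimizer.

Both assertions concern the cost of moving one sheet past another. The points that would collide form a set of codimension $n-d-1$ in the moving sheet. If this number is at least two, they can be held back at negligible cost in area. This is the dimension count used in engulfing [St].

If $n-d=2$, a thin tube can hold several folded sheets together along a whole junction. We double every face of a film and hook the folds onto such tubes. The main step is to recover two films from an arbitrary isotopic copy of the resulting link. It uses intersection numbers in a cyclic cover, in the manner of Wall [Wa]. Covering spaces were used to model soap films by Brakke [B].

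Section 1 fixes notation and states the known results that we use. Section 2 contains the two constructions. Section 3 proves the main theorems and treats the flat four-torus and the four-ball.

The closest earlier result is White's comparison of homotopy and homology classes [W1]. Integral currents are approximated by smooth manifolds in [ABCD] and [LSW], without a prescribed isotopy type. The spanning condition that we use for films is of the kind introduced by Harrison and Pugh [HP].

## 1. Preliminaries

### 1.1. Isotopy classes

Manifolds are smooth, and submanifolds need not be connected. The area of a map is the integral of its $d$-dimensional Jacobian. We write $H(L)$ for the infimum of the areas of the smooth maps $L\to X$ homotopic to the inclusion. Lipschitz maps give the same infimum, and $H(L)\le I(L)$.

The varifold of a rectifiable set or current $S$ is denoted by $\mathbf v(S)$. A *minimizing limit* of $L$ is a varifold limit of isotopic copies whose areas tend to $I(L)$. A continuous path of $C^1$ embeddings can be approximated by a smooth isotopy, so such paths may be used to produce minimizing limits.

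**Theorem 1 (White [W1], Almgren [Alm]).** *Suppose that $X$ is simply connected and that $L$ is connected, oriented and of dimension $d\ge3$. Then $H(L)$ is the least mass of an integral cycle homologous to $L$. The support of a cycle of least mass is a smooth submanifold outside a closed set of Hausdorff dimension at most $d-2$.*

### 1.2. Films

Let $Y$ be a closed oriented Riemannian manifold of dimension $d+1$, and let $\Lambda$ be a nonzero subgroup of $H^1(Y;\mathbb Z)$.

**Definition 1 (Films).** A *film* is a compact, countably $d$-rectifiable subset of $Y$ that meets every loop on which some class of $\Lambda$ is nonzero. We write $P$ for the infimum of the $\mathcal H^d$ measures of films.

Films form a class stable under Lipschitz deformations. Indeed, let $\varphi$ be homotopic to the identity, and let $\gamma$ be a smooth loop that misses $\varphi(E)$. After smoothing $\varphi$ and making it transverse to $\gamma$, the preimage of $\gamma$ is a cycle in $Y\setminus E$ homologous to $\gamma$ in $Y$.

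**Definition 2 (Tame films).** A film $K$ of finite measure is *tame* if it has a compact subset $\Sigma$ with the following properties.

- $\mathcal H^d(\Sigma)=0$, and $K\setminus\Sigma$ is a smooth hypersurface with no compact component.
- There is a $C^1$-continuous family of maps $\psi_s:Y\to Y$, $0\le s\le1$, with $\psi_0=\mathrm{Id}$. For $s<1$, the map $\psi_s$ is a $C^1$ diffeomorphism preserving $K$. The map $\psi_1$ sends a neighbourhood of $\Sigma$ into $\Sigma$.

Our examples will come from the following results. The cone $\mathbb Y\subset\mathbb R^3$ is the union of three half-planes meeting at $120^\circ$. The cone $\mathbb T$ is the cone over the edges of a regular tetrahedron centred at the origin.

**Theorem 2 (Limits and regularity of minimal sets).** *Let $E_k$ be relatively closed rectifiable subsets of an open set $U\subset\mathbb R^3$, with bounded $\mathcal H^2$ measures. Suppose that no Lipschitz deformation compactly supported in $U$ lowers the measure of $E_k$ by more than $\varepsilon_k$, where $\varepsilon_k\to0$.*

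1. *Every weak limit of the measures $\mathcal H^2\llcorner E_k$ equals $\mathcal H^2\llcorner K$, where its support $K$ is Almgren minimal* ([La]; see also [DDG]).
2. *Near each of its points, $K$ is the image of a plane, of $\mathbb Y$ or of $\mathbb T$ under an ambient $C^1$ diffeomorphism. Its tangent cone there is congruent to that model, and in the first case $K$ is smooth* ([T], [D]).

**Lemma 1 (Periodic foams).** *Let $Y$ be a flat three-torus and $\Lambda=H^1(Y;\mathbb Z)$. If $E_k$ is a minimizing sequence of films, every weak limit of $\mathcal H^2\llcorner E_k$ equals $\mathcal H^2\llcorner K$, where $K$ is a film of area $P$. This film is tame and has a point of type $\mathbb T$.*

Such least-area foams are studied in [C]. Their existence is also an instance of [F, Corollary 2].

*Proof.* Theorem 2 applies locally and gives $K$, with $\mathcal H^2(K)=P$. Suppose that a homologically nontrivial loop misses $K$. We may assume that it is embedded and has a closed tubular neighbourhood missing $K$. Every parallel loop in this tube meets $E_k$, so the measure of $E_k$ in the tube is bounded below. This contradicts weak convergence. Hence $K$ is a film.

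Each component of $Y\setminus K$ lifts homeomorphically to $\mathbb R^3$. The lifts have bounded diameters, because finitely many small connected sectors of the charts of Theorem 2 cover $Y\setminus K$. Their closures form a locally finite cover of $\mathbb R^3$. By Lebesgue's covering theorem, some point lies in four of them. This point has type $\mathbb T$.

Let $\Sigma$ consist of the singular points of $K$ and one point from each smooth component of $K$. Near a point of $\Sigma$ there is a $C^1$ chart $\mathbb R^j\times\mathbb R^{3-j}$ in which $K$ and $\Sigma$ are products of $\mathbb R^j$ with cones. Here $j=1$ at points of type $\mathbb Y$, and $j=0$ otherwise. Consider
$$\sigma_s(a,b)=\bigl(a,\ (1-s\,\theta(a)\,\eta(|b|/\varepsilon))\,b\bigr),$$
where $\theta$ and $\eta$ are cutoffs with values in $[0,1]$, and $\eta$ is nonincreasing and equal to $1$ near $0$. For $s<1$ these are diffeomorphisms preserving $K$. The map $\sigma_1$ sends $\Sigma$ into itself. It also sends into $\Sigma$ a neighbourhood of any prescribed compact part of $\mathbb R^j\times\{0\}$. Its displacement tends to zero with $\varepsilon$.

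First compose these maps for the finitely many points with $j=0$. The part of $\Sigma$ outside small neighbourhoods of those points is a finite union of compact arcs lying in charts. Precompose with one map for each arc, taking $\varepsilon$ so small that a neighbourhood of the compact set already treated is still sent into $\Sigma$. This gives $\psi_s$. ∎

## 2. Crossing and hooking

### 2.1. Moving a sheet in codimension at least three

Assume that $n-d\ge3$. Let $\mathcal C$ be the set of smooth maps $f:L\to X$ whose graph is a varifold limit, in $L\times X$, of graphs of embeddings isotopic to the inclusion. By a diagonal argument, $\mathcal C$ is closed under varifold convergence of graphs. In particular, it is closed in the $C^1$ topology.

**Lemma 2 (Motion in one direction).** *Let $O\subset X$ be a chart identified with $\mathbb R^n$. If $f\in\mathcal C$, $u\in C_c^\infty(f^{-1}(O))$ and $v\in\mathbb R^n$, then the map $f+uv$, understood as $f$ outside the support of $u$, belongs to $\mathcal C$.*

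*Proof.* Suppose first that $f$ is an embedding isotopic to the inclusion. Since $\mathcal C$ is closed, it suffices to treat almost every $v$. Choose a closed ball $Q\subset\mathbb R^n$ containing the segments $[f(p),f(p)+u(p)v]$ for $p\in\operatorname{spt}u$. Let $Z$ be the set of $p\in\operatorname{spt}u$ for which one of the following holds:

- $v$ is tangent to $f(L)$ at $f(p)$;
- $f(q)-f(p)\in\mathbb Rv$ for some $q\ne p$ with $f(q)\in Q$.

The set $Z$ is compact, because secants whose endpoints merge converge to tangents.

Apply Sard's theorem to the maps into $S^{n-1}$ that give the directions of secants and of tangents. For almost every $v$, the secants parallel to $v$ form a manifold of dimension $2d-n+1\le d-2$. The tangent directions parallel to $v$ form a manifold of dimension $2d-n$. Therefore $\mathcal H^{d-1}(Z)=0$.

Covering $Z$ by finitely many balls with $\sum r_i^{d-1}$ small, we obtain smooth functions $\chi_k:L\to[0,1]$ that vanish near $Z$ and satisfy
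$$\int_L(1-\chi_k)+\int_L|d\chi_k|\longrightarrow0. \tag{1}$$

We claim that $f_{k,s}=f+s\chi_kuv$ is an embedding for $0\le s\le1$. Suppose that two distinct points $p,q$ have the same image. One of them has moved, say $p$, so $p\in\operatorname{spt}u\setminus Z$. But then $f(q)\in Q$ and $f(q)-f(p)\in\mathbb Rv$, which puts $p$ in $Z$. Thus $f_{k,s}$ is injective. It agrees with $f$ near $Z$ and off $\operatorname{spt}u$. At every other point, its composition with the projection along $v$ is an immersion. This proves the claim.

The differential of $f_{k,1}$ is $df+d(\chi_ku)\otimes v$. Since $v\wedge v=0$, the Jacobian $d$-vector of its graph is an affine function of $d(\chi_ku)$. By (1), these $d$-vectors converge in $L^1$ to that of the graph of $f+uv$. The maps converge in measure, so the graphs converge as varifolds.

Now let $f\in\mathcal C$ be arbitrary. Choose $\theta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $f(\operatorname{spt}u)$, with $\|u\|_\infty\|\partial_v\theta\|_\infty<1$. Then
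$$(p,x)\longmapsto\bigl(p,\ x+u(p)\theta(x)v\bigr)$$
extends by the identity to a diffeomorphism of $L\times X$. It sends the graph of $f$ to that of $f+uv$. If embeddings $e_k$ approximate $f$, it sends their graphs to those of $e_k+u\,(\theta\circ e_k)\,v$. These maps belong to $\mathcal C$ by the first case. Diffeomorphisms preserve varifold convergence, so $f+uv\in\mathcal C$. ∎

### 2.2. The link of a film

Fix a tame film $K\subset Y$ and generators $\lambda_1,\dots,\lambda_r$ of $\Lambda$. Let $\pi:Y\times\mathbb R\to Y$ be the projection.

Choose a compact smooth neighbourhood $W$ of $\Sigma$ whose boundary $B$ is transverse to $K$, and put $\Gamma=K\cap B$. Taking $W$ small and rescaling a collar coordinate, we obtain a smooth function $\rho:Y\to\mathbb R$ such that:

- $W=\{\rho\le0\}$;
- $\{|\rho|\le r+1\}$ is a collar $B\times[-r-1,r+1]$ that misses $\Sigma$, in which $K$ is the product of $\Gamma$ with the interval;
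- $\psi_1$ maps $\{\rho\le r+1\}$ into $\Sigma$.

The superscripts “in” and “out” denote the parts lying in $\{\rho\le0\}$ and $\{\rho\ge0\}$.

**Lemma 3 (Dual hypersurfaces).** *For each $i$ there is a closed oriented smooth hypersurface $D_i\subset Y$ dual to $\lambda_i$. In the collar, it is a product and is disjoint from $K$. Moreover, $D_i$ is homologous to a cycle*
$$Z_i=\sum_F m_{iF}\,F^{\rm out}+Q_i+D_i^{\rm in}. \tag{2}$$
*Here $F$ runs over the orientable components of $K\cap\{\rho\ge-1\}$, with chosen orientations, the $m_{iF}$ are integers, and $Q_i$ is a chain in $B$.*

*Proof.* The class $\lambda_i$ vanishes on $B\setminus\Gamma$. Its restriction to $B$ is therefore dual to an integer combination of the two-sided components of $\Gamma$. Represent this combination by disjoint parallel copies that miss $\Gamma$. They form a regular fibre of a map $B\to S^1$.

Extend this map constantly along the collar. The homotopy extension property extends it further to a map $Y\to S^1$ representing $\lambda_i$. After a perturbation outside the collar, the fibre is the required $D_i$.

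Likewise, $\lambda_i$ vanishes on $Y^{\rm out}\setminus K$. By duality, $D_i^{\rm out}$ is homologous relative to $B$ to an integer combination of the $F^{\rm out}$. This gives (2). ∎

**Definition 3 (The link of $K$).** In $Y\times\mathbb R$, put
$$
\begin{aligned}
A_0&=\{(y,t):\ y\in K,\ t^2=\rho(y)+1\},\\
A_i&=\{(y,t):\ y\in D_i,\ t^2=i-\rho(y)\}\qquad(1\le i\le r),\\
B_\tau&=B\times\{\tau\}\qquad(\tau=-\tfrac12,\,0,\,\tfrac12).
\end{aligned}
$$
Let $A=A_0\cup\dots\cup A_r$, and let $L_K$ be the union of $A$ and the three *tubes* $B_\tau$.

Each of these sets is a closed smooth $d$-manifold, by the product structure of the collar. They are pairwise disjoint. Indeed, for $i\ge1$ a point of $A_0\cap A_i$ would lie above a point of $K\cap D_i$ in the collar. The equations of $A_i$ and $A_j$ are incompatible when $1\le i<j$. Finally, the points of $A$ above $B$ have $|t|\ge1$.

The manifold $A_0$ doubles the faces of $K$ and hooks them onto the tubes from outside. The other $A_i$ hook onto the tubes from inside. Without them, the tubes could sweep across the faces and shrink the whole link.

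### 2.3. Recovering films from an isotopic link

Fix one tube $B_\tau$. For $j\in\mathbb Z$, take copies $X_j^-$ of $Y\times(-\infty,\tau]$ and $X_j^+$ of $Y\times[\tau,\infty)$. Glue $X_j^-$ to $X_{j+1}^+$ along $Y^{\rm in}$, and to $X_j^+$ along $Y^{\rm out}$. Call the resulting space $\widehat X$, and let $T$ be the shift $j\mapsto j+1$.

All copies of $B_\tau$ are identified, and $T$ fixes them. Away from this set, $\widehat X$ is an oriented manifold, and is an infinite cyclic cover of $(Y\times\mathbb R)\setminus B_\tau$.

The manifold $A_0$ crosses height $\tau$ only above the interior of $Y^{\rm in}$. We can therefore lift its lower part to $X_0^-$ and its upper part to $X_1^+$. For $i\ge1$, the manifold $A_i$ crosses that height only above the interior of $Y^{\rm out}$. We lift its lower part to $X_1^-$ and its upper part to $X_1^+$. Denote this lift by $x\mapsto\hat x$, and its image by $\widehat A$.

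**Lemma 4 (Cycles in the cover).** *Let $R>1$, and let $\widehat D_i$ be the copy of $D_i\times\{-R\}$ in $X_0^-$. Then $\widehat A$ supports a cycle homologous in $\widehat X$ to $\widehat D_i-T\widehat D_i$.*

*Proof.* Identify $Y$ with $\partial X_0^-$. Then $\partial X_1^-=TY$ and $\partial X_1^+=Y^{\rm in}\cup TY^{\rm out}$. Vertical projection to height $\tau$ is a deformation retraction of $\widehat X$.

Orient the component of $A_0$ above $F$ so that its lower sheet agrees with $F$. Its parts below and above height $\tau$ project to opposite chains of $Y$. In $\widehat X$, these chains cancel over $Y^{\rm in}$, and what remains is $(1-T)F^{\rm out}$.

Orient $A_i$ so that its upper sheet agrees with $D_i$. This time the two projections cancel over $Y^{\rm out}$, and what remains is $(1-T)D_i^{\rm in}$.

Add these cycles with the coefficients in (2). Since $(1-T)Q_i=0$, the sum is homologous to $(1-T)Z_i$. Finally, $Z_i$ is homologous to $\widehat D_i$ in $X_0^-$. ∎

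**Lemma 5 (Two films in every copy).** *Let $\varphi$ be a compactly supported diffeomorphism of $Y\times\mathbb R$. There are disjoint open subsets $N_0,N_1$ of $A$ such that both*
$$E_j=\pi\varphi(N_j\cup B_\tau),\qquad j=0,1,$$
*are films.*

*Proof.* Choose $R>1$ so that $\varphi$ is the identity where $|t|\ge R-1$. Put $\Omega=Y\setminus\pi\varphi(B_\tau)$. The image of $\Omega\times\mathbb R$ under $\varphi^{-1}$ misses $B_\tau$. Lifting along the lines $\{y\}\times\mathbb R$, we get a unique lift
$$\sigma:\Omega\times\mathbb R\longrightarrow\widehat X$$
of $\varphi^{-1}$ that sends $\Omega\times\{-R\}$ into $X_0^-$.

For $x\in A$ with $\pi\varphi(x)\in\Omega$, define the integer $\ell(x)$ by
$$\hat x=T^{\ell(x)}\sigma(\varphi(x)).$$
The function $\ell$ is locally constant. Put $N_j=\{\ell=j\}$. The boundary of $N_j$ in $A$ is sent by $\pi\varphi$ into $\pi\varphi(B_\tau)$. Hence $E_j$ is compact, and it is clearly rectifiable.

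Let $\gamma$ be a smooth loop that misses $E_j$. It lies in $\Omega$, so we can form the proper cylinder
$$C=T^j\sigma(\gamma\times\mathbb R).$$
This cylinder misses a neighbourhood of the branch set. Its intersection number with a compact $d$-cycle therefore depends only on the homology class of that cycle in $\widehat X$.

By the definition of $N_j$, the cylinder $C$ misses $\widehat A$. It reaches height $-R$ only along the copy of $\gamma$ in $X_j^-$. For $j\in\{0,1\}$, Lemma 4 now gives
$$0=C\cdot(\widehat D_i-T\widehat D_i)=\pm\lambda_i(\gamma).$$
This holds for every $i$, so $E_j$ is a film. ∎

## 3. Limits of minimizing sequences

### 3.1. Codimension at least three

**Theorem 3 (Isotopy and homotopy).** *Suppose that $n-d\ge3$. Every smooth map $f:L\to X$ homotopic to the inclusion is a limit of embeddings isotopic to the inclusion, in the sense of varifold convergence of graphs. In particular, $I(L)=H(L)$.*

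*Proof.* Subdivide a smooth homotopy into short time intervals. Two consecutive maps $g,g'$ then satisfy $g'=\exp_g\xi$ for a uniformly small vector field $\xi$ along $g$. Take a fine partition of unity $(\theta_j)$ on $L$, and pass from $g$ to $g'$ through the maps $\exp_g((\theta_1+\dots+\theta_j)\xi)$. Each step changes the map only on a compact set, where both its old and new values lie in one chart. Make that change one coordinate at a time.

Thus $f$ is obtained from the inclusion by finitely many of the operations in Lemma 2, and so $f\in\mathcal C$. Projecting the graphs to $X$ shows that the areas of the approximating embeddings tend to the area of $f$. ∎

**Corollary 1 (Regularity).** *Suppose that $X$ is simply connected, that $L$ is connected and oriented, and that $3\le d\le n-3$. Then every minimizing limit of $L$ is the varifold of a homologically mass-minimizing integral cycle. It is smooth outside a closed set of dimension at most $d-2$.*

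*Proof.* By Theorems 1 and 3, a minimizing sequence also minimizes mass in its homology class. A subsequence converges as currents to a minimizer, with no loss of mass. The associated varifolds then converge by Reshetnyak's continuity theorem. The regularity is that of Theorem 1. ∎

### 3.2. Codimension two

Give $X=Y\times S^1$ a product metric, and again write $\pi$ for the projection to $Y$. After contracting the coordinate $t$, we regard $L_K$ as a submanifold of $X$.

**Theorem 4 (Main result).** *For every tame film $K$,*
$$H(L_K)=0\qquad\text{and}\qquad 2P\le I(L_K)\le2\mathcal H^d(K).$$
*If $K$ has least area, then moreover:*

1. *$2\,\mathbf v(K\times\{0\})$ is a minimizing limit of $L_K$.*
2. *The tangent planes of every minimizing limit $V$ are horizontal, that is, tangent to the slices $Y\times\{t\}$. Furthermore, $\pi_\#\|V\|=\mu_0+\mu_1$, where each $\mu_j$ is a weak limit of the measures of a minimizing sequence of films.*

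*Proof.* Apply to $L_K$ the maps $(y,t)\mapsto(\psi_s(y),\delta t)$, with $s<1$ and $\delta>0$ small. The images are isotopic to $L_K$. Let $\delta\to0$. The varifold of the image of $A_0$ tends to
$$2\,\mathbf v\bigl(\psi_s(K\cap\{\rho\ge-1\})\times\{0\}\bigr)\le2\,\mathbf v(K\times\{0\}).$$
The rest of $L_K$ lies above $\{\rho\le r\}$, which $\psi_1$ maps into the null set $\Sigma$. By the area formula, the area of this part tends to zero as $(s,\delta)\to(1,0)$. Some sequence of isotopic copies therefore converges to a varifold
$$V_*\le2\,\mathbf v(K\times\{0\}). \tag{3}$$
This proves the upper bound.

The same maps show that $L_K\setminus A_0$ is homotopic to a map of zero area. The manifold $A_0$ is homotopic into $(K\cap\{\rho\ge-1\})\times\{0\}$. Every component of the latter has boundary, so it deforms onto a complex of dimension at most $d-1$. Hence $H(L_K)=0$.

Now let $L'$ be isotopic to $L_K$. The isotopy lifts to an isotopy of embeddings in $Y\times\mathbb R$. By the isotopy extension theorem, the lift of $L'$ is $\varphi(L_K)$ for a compactly supported diffeomorphism $\varphi$. Let $b$ be the total area of the three tubes $\varphi(B_\tau)$, and apply Lemma 5 to the smallest one. Since $\pi$ is $1$-Lipschitz and $N_0\cap N_1=\emptyset$,
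$$2P\le\mathcal H^d(E_0)+\mathcal H^d(E_1)\le\mathcal H^d(\varphi(A))+\tfrac23b=\mathcal H^d(L')-\tfrac13b. \tag{4}$$
This proves the lower bound.

Suppose that $\mathcal H^d(K)=P$. Then $V_*$ has mass at least $2\mathcal H^d(K)$, so equality holds in (3). This is the first assertion.

Along any minimizing sequence, (4) shows that $b\to0$ and that both sequences of films are minimizing. Pass to a subsequence along which their measures converge, to $\mu_0$ and $\mu_1$. Let $J\pi\le1$ be the Jacobian of $\pi$ along a $d$-plane. The area formula gives, for every continuous $g\ge0$ on $Y$,
$$\int g\,d(\mu_0+\mu_1)\le\int(g\circ\pi)\,J\pi\,dV\le\int g\,d\pi_\#\|V\|.$$
For $g=1$ both outer terms equal $2P$. Hence $\pi_\#\|V\|=\mu_0+\mu_1$, and $J\pi=1$ almost everywhere for $V$. This is the second assertion. ∎

### 3.3. Two flat examples

**Corollary 2 (Plateau's junctions in a torus).** *Let $X=Y\times S^1$, where $Y$ is a flat three-torus. There is a closed embedded surface $L\subset X$ with $H(L)=0<I(L)$ and with the following properties.*

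1. *One minimizing limit is twice a foam that has triple curves and tetrahedral points.*
2. *No minimizing limit is a finite sum of closed branched minimal immersions with positive multiplicities.*

*For every $d\ge2$, some closed $d$-dimensional submanifold of a flat $(d+2)$-torus has a minimizing limit with triple junctions of dimension $d-1$.*

*Proof.* Take $K$ from Lemma 1 and $L=L_K$. Theorem 4 gives the first property.

If $V$ is any minimizing limit, Theorem 4 and Lemma 1 give
$$\pi_\#\|V\|=\mathcal H^2\llcorner K_0+\mathcal H^2\llcorner K_1,$$
where $K_0$ and $K_1$ are least-area films. At a tetrahedral point of $K_0$, this measure has density less than $4$, because every cone of Theorem 2 has density less than $2$.

Suppose that $V$ is a sum of branched minimal immersions. They are horizontal, so the tangent cone of $K_0\cup K_1$ at that point is a union of planes. It contains the six faces of $\mathbb T$, which lie in six distinct planes. Its density is then at least $6$, a contradiction.

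For $d>2$, use $K\times T^{d-2}\subset Y\times T^{d-2}$, where $T^{d-2}$ is a flat torus and $\Lambda$ is pulled back from $Y$. This film is tame. Almost every slice of a competing film is a film in $Y$, so it has least area by the coarea formula. Theorem 4 applies. ∎

In $\mathbb R^3$, disjoint Jordan curves on a sphere bound disjoint embedded discs of least area [MY]. The next example shows that the four-dimensional analogue fails for a trivial link, so no topology of the ambient space is needed.

**Theorem 5 (Two discs in the four-ball).** *There is a smooth two-component unlink $\Gamma\subset S^3$ with the following property. Minimize total area among pairs of disjoint embedded discs in the closed unit ball bounded by $\Gamma$. No varifold limit of a minimizing sequence is, in the open ball, a smooth embedded surface with integer multiplicities outside a closed $\mathcal H^1$-null set.*

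*Proof.* Use coordinates $(x,y,z,w)$, and let $u(x,y)=\log(\cos y/\cos x)$ be Scherk's minimal graph. In the closed unit ball, put
$$S_\varepsilon=\{w=0,\ z=u(x,y)-\varepsilon\},\qquad S'=\{y=z=0\}.$$
The function $|u|$ is nondecreasing along rays from the origin. Thus, for small $|\varepsilon|$, the set $S_\varepsilon$ is a disc transverse to the sphere. Each of the two discs is the unique mass minimizer for its boundary. For $S_\varepsilon$, this follows from the calibration given by its vertical translates.

The discs are disjoint when $\varepsilon<0$ and meet only at the origin when $\varepsilon=0$. They cross transversely at two points when $\varepsilon>0$. We take $\Gamma=\partial S_\varepsilon\cup\partial S'$ with $\varepsilon>0$ small. The part of $S^3\cap\{w=0\}$ above the graph is a disc bounded by $\partial S_\varepsilon$ that misses the great circle $\partial S'$. So $\Gamma$ is an unlink. Modifying $S_{-\varepsilon}$ near the sphere shows that the infimum of the areas is at most $\mathcal H^2(S_\varepsilon)+\mathcal H^2(S')+O(\varepsilon)$.

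Suppose that, for arbitrarily small $\varepsilon$, a minimizing sequence $(F_k,F_k')$ has a limit $V$ with the stated regularity. We first identify $V$.

Variations that point into the ball and vanish near $\Gamma$ cannot decrease the mass of $V$. By the maximum principle at a strictly convex boundary [W2], its support meets $S^3$ only in $\Gamma$. Hence $V$ is stationary off $\Gamma$.

Let $G$ and $G'$ be limits of $F_k$ and $F_k'$ as currents, so that $\|G\|+\|G'\|\le\|V\|$. The area bound and the uniqueness of the minimizers imply that $V\to\mathbf v(S_0)+\mathbf v(S')$ as $\varepsilon\to0$. We may therefore apply Allard's interior and boundary regularity theorems [All]. For small $\varepsilon$, outside a small ball about the origin and off $\Gamma$, the varifold $V$ consists of two disjoint smooth annuli of multiplicity one. By the constancy theorem, $G$ coincides there with one annulus and $G'$ with the other.

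The current $G$ has constant multiplicity on each component of the regular part of $V$. So $\mathbf v(G)$ is stationary away from $\partial S_\varepsilon$ and a compact $\mathcal H^1$-null set. That set is removable. Indeed, by monotonicity for $V$, a cutoff built on covering balls of radii $r_i$ contributes at most $C\sum r_i$ to the first variation.

The convex hull property now puts $G$ in $\{w=0\}$. The strong maximum principle [SW], applied to the vertical translates of Scherk's graph, gives $G=S_\varepsilon$. Similarly, $G'=S'$. In the open ball, $V-\mathbf v(G)-\mathbf v(G')$ is a stationary varifold with compact support, so it vanishes. Consequently
$$\operatorname{spt}\|V\|=S_\varepsilon\cup S'. \tag{5}$$

We show that (5) is impossible. Choose a closed disc $\Delta$ inside the planar region
$$\{(a,b):\ |a|<1,\ u(a,0)-\varepsilon<b<0\}.$$
For $(a,b)\in\Delta$, the plane $\Pi_{a,b}=\{x=a,\ z=b\}$ misses $S_\varepsilon\cup S'$, because $u(a,y)\le u(a,0)$ and $b\ne0$. By (5), the area of the part of $F_k\cup F_k'$ lying in the union of these planes tends to zero. For large $k$, one such plane $\Pi$ therefore misses $F_k\cup F_k'$.

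The complement of $\Pi$ in the ball has a contractible infinite cyclic cover, to which all four discs lift. In the plane $\{y=w=0\}$, an arc of $S_\varepsilon$ and an arc of $S'$ join the two intersection points. Together they wind once around $\Pi$. Hence suitable lifts of $S_\varepsilon$ and $S'$ meet in exactly one point, and do so transversely.

Since the cover is contractible, this intersection number depends only on the two boundary curves. But the lifts of $F_k$ and $F_k'$ with the same boundaries are disjoint. This is a contradiction. ∎
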